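\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf The rogue wave recurrence generated by a single harmonic in the periodic NLS Cauchy problem, for any number of unstable modes}

\medskip Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve, to leading order and with error bounds, the Cauchy problem for the focusing Nonlinear Schr\"odinger (NLS) equation with datum $1+ae^{ikx}+be^{-ikx}$, where $a,b=O(\eps)$ and any finite number of harmonics of $k$ is unstable. Grinevich and Santini described the recurrence when one harmonic is unstable. When there are several they described only the first rogue wave. We show that the $s$-th harmonic behaves as if it were seeded by the sidebands $\Pi_sa$ and $\overline{\Pi}_sb$, where $\Pi_s$ is an explicit product of $s-1$ factors. If a factor vanishes, the gap is exactly closed and the corresponding breather never appears. For instance, a purely imaginary perturbation generates only breathers of odd order. We also determine the gap in the one remaining degenerate case, so that every ratio $a:b$ is covered. The solution is a recurrence of Akhmediev multi-breathers with elementary parameters, up to an error $O(\eps+\eps^2|t|)$. After an $O(\eps^2)$ correction of the constants, the error is $O(\eps)$ for all time.
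\end{abstract}

\section{Introduction}

The focusing NLS equation
\begin{equation}\label{NLS}
iu_t+u_{xx}+2|u|^2u=0
\end{equation}
is the basic model of modulation instability (MI) in optics and in deep water. Its background solution $e^{2it}$ is unstable to perturbations of wave number $0<k<2$. The nonlinear stage of the instability is described by the Akhmediev breather \cite{AK} and by its multi-breather generalizations \cite{IRS}, which serve as models of rogue waves (RWs). The simplest way to induce MI is to add one pair of sidebands:
\begin{equation}\label{datum}
u(x,0)=1+ae^{ikx}+be^{-ikx},\qquad a,b=O(\eps),\quad \eps\ll1 .
\end{equation}

Grinevich and Santini \cite{GS1} studied this problem by the finite gap method \cite{IK,BBEIM}, which had been applied to MI earlier in \cite{TC}. For $1<k<2$ they found an exact recurrence of Akhmediev breathers, with parameters given by elementary functions of $a$ and $b$. For $k<1$ some higher harmonics $sk$ are also unstable, and the datum opens their gaps only at order $\eps^s$ (see also \cite{AHS}). In this second case they obtained the first RW and left the later dynamics open.

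Their subsequent papers \cite{GS2,GS3} treat several unstable modes when all of them are present in the datum at order $\eps$, and \cite{GS3} records the second case of \cite{GS1} as still postponed. A recent account of the theory is in \cite{CS}. In these works the stable gaps are discarded without an estimate of the error. In optics the second case is known as higher-order MI. It has been observed and modelled by Darboux transformations \cite{WA,Erk}, and the times of the later RWs have been computed numerically \cite{CAB}.

For the datum (\ref{datum}) one would therefore like to know:
\begin{enumerate}
\item which unstable harmonics produce RWs;
\item when and where each of these RWs appears;
\item how accurate the resulting formulas are, and for how long.
\end{enumerate}
In this paper we answer the three questions for every ratio $a:b$ and every $k\in(0,2)$ such that $2/k$ is not an integer. To the best of our knowledge, the product formula for the amplitudes of the harmonics and the resulting description of the dynamics are new.

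We remark that our spectral results have relatives in the theory of linear equations. Djakov and Mityagin found a product formula for the gaps of the Whittaker--Hill operator at small coupling \cite{DM1}, and the closing of half of its gaps at integer values of a parameter is classical \cite{MW}. For the Dirac operator with one harmonic and no background, the even gaps vanish \cite{DM2}. In our degenerate cases the spectral problem reduces to a driven two-level system with integer detuning, whose exact level crossings are studied in \cite{KC}. We prove directly the statement that we need. The description of a thin handle by a gluing relation is the usual one for nearly degenerate curves (compare the Schottky approach in \cite{BBEIM}).

Section 2 states the results. Section 3 recalls the periodic spectral problem, and Sections 4 and 5 compute the spectral data. Sections 6 and 7 reconstruct the solution, keeping all the gaps open.

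\section{Results}

Fix $k\in(0,2)$ with $2/k\notin\mathbb Z$, and let $(a,b)=\eps(a_0,b_0)$ with $(a_0,b_0)\ne(0,0)$ fixed. All constants depend only on $k,a_0,b_0$, and $\eps>0$ is sufficiently small. The solution $u$ is smooth and global, with period $L=2\pi/k$. Put
\[
N=\lfloor 2/k\rfloor,\qquad \cos\phi_s=\frac{sk}{2},\quad 0<\phi_s\le\frac\pi2,\qquad \sigma_s=2\sin2\phi_s\qquad(0\le s\le N).
\]
The unstable harmonics are $s=1,\dots,N$, and $\sigma_s$ are their growth rates. (In the notation of \cite{GS1}, our $k$ is $k_n$ and our $N$ is $\tilde s$.)

\subsection{The gaps opened by a single harmonic}

Let $\rho^2=a\bar b$, and define $\Pi_1=1$ and
\begin{equation}\label{Pi}
\Pi_s=\frac{(-1)^{s-1}}{k^{2s-2}\,((s-1)!)^2}\prod_{j=1}^{s-1}\bigl(a+\bar b+(s-2j)k\rho\bigr),
\end{equation}
\begin{equation}\label{ab0}
\alpha^0_s=\overline{\Pi}_s\,\bigl(e^{-i\phi_s}\bar a-e^{i\phi_s}b\bigr),\qquad
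\beta^0_s=\Pi_s\,\bigl(e^{i\phi_s}\bar b-e^{-i\phi_s}a\bigr).
\end{equation}
These are the amplitudes of \cite{GS3} for fictitious sidebands $\Pi_sa$, $\overline\Pi_sb$ at the wave numbers $\pm sk$. The factors $j$ and $s-j$ in (\ref{Pi}) combine into
\[
(a+\bar b)^2-M^2k^2a\bar b=(a-e^{2i\phi_M}\bar b)(a-e^{-2i\phi_M}\bar b),\qquad M=|s-2j| .
\]
For even $s$ there is also the single factor $a+\bar b$.

We call the datum \emph{$M$-resonant}, $0\le M\le N$, if $\bar b=e^{\pm2i\phi_M}a$. There is at most one such $M$. The set of \emph{active harmonics}
\[
S=\{s:\ 1\le s\le N,\ \Pi_s\ne0\}
\]
is $\{1,\dots,N\}$ for a non-resonant datum. For an $M$-resonant datum the harmonics $M+2,M+4,\dots$ are removed.

For $s\in S$ we set $\alpha_s=\alpha_s^0$ and $\beta_s=\beta_s^0$, with one exception. If the datum is $M$-resonant with $M\ge1$, exactly one of $\alpha_M^0,\beta_M^0$ vanishes, and we replace that one by
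\begin{equation}\label{repl}
\beta_M=\frac{4|\alpha_M|^2\,\overline{\alpha_M}}{\sigma_M^4}\qquad\text{or, respectively,}\qquad
\alpha_M=\frac{4|\beta_M|^2\,\overline{\beta_M}}{\sigma_M^4}.
\end{equation}
The replaced amplitude has exact order $\eps^{3M}$. All the other $\alpha_s,\beta_s$ have exact order $\eps^s$.

\begin{theorem}\label{T1}
For $1\le s\le N$, let $E_s^\pm$ be the two periodic or antiperiodic eigenvalues of the Zakharov--Shabat problem with potential (\ref{datum}) near $\lambda_s=i\sin\phi_s$.

(a) If $s\in S$, then $\lambda_s^2\,(E_s^+-E_s^-)^2=\alpha_s\beta_s\,(1+O(\eps^2))$.

(b) If $s\notin S$, then $E_s^+=E_s^-$, and the monodromy matrix at this point equals $(-1)^sI$.
\end{theorem}

\subsection{The RW recurrence}

Given complex numbers $y_s$, $s\in S$, put $y_{-s}=\bar y_s$, $p_{\pm s}=\pm e^{i\phi_s}$ and $Z_\nu=\sigma_{|\nu|}p_\nu y_\nu/(2i)$. With $\nu,\nu'$ running over $S\cup(-S)$, define
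\begin{equation}\label{A}
\cA(y)=\det\Bigl(\delta_{\nu\nu'}-\frac{p_\nu^2Z_\nu}{1+p_\nu p_{\nu'}}\Bigr)\Big/
\det\Bigl(\delta_{\nu\nu'}+\frac{Z_\nu}{1+p_\nu p_{\nu'}}\Bigr).
\end{equation}
This is the profile of the multi-breather of \cite{IRS} in determinant form. If only $y_s=e^{\tau+i\vartheta}$ is nonzero, it is the Akhmediev breather
\begin{equation}\label{A1}
\cA=e^{2i\phi_s}\,\frac{\cosh(\tau+2i\phi_s)-\sin\phi_s\sin\vartheta}{\cosh\tau+\sin\phi_s\sin\vartheta}.
\end{equation}
For $s,l\in S$ and $m\in\mathbb Z^S$ let
\[
Q_{ss}=\frac{4\alpha_s\beta_s}{\sigma_s^4},\qquad
Q_{sl}=\frac{\sin^2(\phi_s-\phi_l)}{\sin^2(\phi_s+\phi_l)}\quad(l\ne s),
\]
\begin{equation}\label{y}
y_s(x,t,m)=\frac{2\alpha_s}{\sigma_s^2}\,e^{\sigma_st-iskx}\prod_{l\in S}Q_{sl}^{\,m_l}.
\end{equation}
The integer $m_l$ counts the past appearances of the $l$-th harmonic. We call $m$ \emph{$\delta$-admissible at time $t$} if
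\[
|Q_{ss}|/\delta\le|y_s|\le\delta/|Q_{ss}|\qquad\text{for all } s\in S .
\]

\begin{theorem}\label{T2}
There are positive constants $K,C,\delta_0$ with the following properties.

(a) At every $t\in\mathbb R$ there is a $K\eps$-admissible $m$.

(b) If $\eps\le\delta\le\delta_0$ and $m$ is $\delta$-admissible at time $t$, then
\begin{equation}\label{main}
\sup_x\Bigl|u(x,t)-e^{2it+4i\sum_s m_s\phi_s}\,\cA\bigl(y(x,t,m)\bigr)\Bigr|\le C(\delta+\eps^2|t|).
\end{equation}

(c) The frequency $2$ and the angles $\phi_s$ in the prefactor of (\ref{main}), and the rates $\sigma_s$ and factors $Q_{sl}$ in (\ref{y}), can be multiplied by constants $1+O(\eps^2)$, independent of $x,t,m$, so that (a) remains true and (b) holds with right-hand side $C\delta$.
\end{theorem}

Taking $\delta=K\eps$, the elementary formula has error $O(\eps)$ for $|t|\le1/\eps$, and error $o(1)$ for $|t|=o(\eps^{-2})$. By (c), the solution stays for all time within $O(\eps)$ of multi-breathers built from the active harmonics alone. In the following situation the RWs appear one at a time.

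\begin{corollary}\label{C1}
Let $k^2$ be irrational, and let the datum be non-resonant or $0$-resonant. Fix $s\in S$ and $j\ge1$. Put $m_s=j-1$. For $l\in S\setminus\{s\}$, let $m_l$ be the number of integers $j'\ge1$ with $(2j'-1)l/\sigma_l<(2j-1)s/\sigma_s$. Define
\begin{align}
t_{s,j}&=\frac1{\sigma_s}\Bigl[\log\frac{\sigma_s^2}{2|\alpha_s|}+(j-1)\log\frac{\sigma_s^4}{4|\alpha_s\beta_s|}-\sum_{l\ne s}m_l\log Q_{sl}\Bigr],\label{tsj}\\
x_{s,j}&=\frac1{sk}\Bigl[\arg\alpha_s+\frac\pi2+(j-1)\arg(\alpha_s\beta_s)\Bigr].\nonumber
\end{align}
Then, for some $\gamma>0$ and for bounded $\tau=\sigma_s(t-t_{s,j})$,
\[
u=e^{2it+2i\phi_s+4i\sum_lm_l\phi_l}\,
\frac{\cosh(\tau+2i\phi_s)+\sin\phi_s\cos sk(x-x_{s,j})}{\cosh\tau-\sin\phi_s\cos sk(x-x_{s,j})}+O(\eps^\gamma).
\]
\end{corollary}

Here $t_{s,j}=(2j-1)|\log\eps|/(k\sqrt{4-s^2k^2})+O(1)$. So the active harmonics make their first appearances in increasing order of $s$.

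\begin{remark}
A $0$-resonant datum is a purely imaginary perturbation, and it activates only the odd harmonics. For $2/3<k<1$ it produces a one-breather recurrence for all time, although two harmonics are unstable. A $1$-resonant datum is a purely growing or purely decaying linear mode, and it does not activate $s=3,5,\dots$.
\end{remark}

\begin{remark}
For $N=1$ and non-resonant data, Theorem \ref{T2} proves the recurrence formulas of \cite{GS1}. Those formulas diverge at the $1$-resonance, whose vicinity is discussed in \cite{GS4}. For the purely growing mode, (\ref{repl}) gives $Q_{11}=(2|\alpha_1|/\sigma_1^2)^4$. Thus the recurrence time is four times the first appearance time, and there is no shift in $x$.
\end{remark}

\begin{remark}
For $k=3/4$ and $a=b=0.01$, the simulation published in \cite{CAB} shows a breather at time $5.76$, a twin-peak breather near $9.9$, and another breather near $19.2$. The time variable there is twice ours. Evaluating (\ref{tsj}) for these parameters gives $2t_{1,1}=5.69$, $2t_{2,1}=9.91$ and $2t_{1,2}=19.21$.
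\end{remark}

\begin{remark}
Our constants are not uniform in $k$, nor as $a_0:b_0$ approaches a resonant ratio. The theorems concern the exact problem (\ref{NLS}), (\ref{datum}). As stressed in \cite{GS1}, noise opens all the gaps and eventually changes the recurrence.
\end{remark}

\section{The periodic spectral problem near the background}

Equation (\ref{NLS}) is the compatibility condition \cite{ZS} of $\psi_x=U\psi$ and $\psi_t=V\psi$, where
\[
U=i\begin{pmatrix}-\lambda&u\\ \bar u&\lambda\end{pmatrix},\qquad
V=\begin{pmatrix}-2i\lambda^2+i|u|^2&2i\lambda u-u_x\\ 2i\lambda\bar u+\bar u_x&2i\lambda^2-i|u|^2\end{pmatrix}.
\]
At $t=0$ we have $-iU=A+B_+e^{ikx}+B_-e^{-ikx}$, with
\[
A=\begin{pmatrix}-\lambda&1\\1&\lambda\end{pmatrix},\qquad
B_+=\begin{pmatrix}0&a\\ \bar b&0\end{pmatrix},\qquad
B_-=\begin{pmatrix}0&b\\ \bar a&0\end{pmatrix}.
\]
When we speak of holomorphic dependence on $B_\pm$, the four nonzero entries are independent complex variables. Let $T(\lambda)$ be the monodromy matrix over $[0,L]$ at $t=0$, and let $\Delta=\frac12\tr T$. For the background, $T^0=e^{iLA}$, $\Delta^0=\cos L\mu$ and $T^0_{12}=i\mu^{-1}\sin L\mu$, where $\mu^2=\lambda^2+1$.

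\medskip\noindent{\bf The spectra.}
For $n\ne0$ put $\mu_n=|n|k/2$. The double points of the background are $\lambda_{\pm n}=\pm\sqrt{\mu_n^2-1}$, $n\ge1$, with $\lambda_n=i\sin\phi_n$ for $n\le N$ and $\lambda_n>0$ for $n>N$. Fix a small $r>0$ such that the discs $D_n=\{|\lambda-\lambda_n|<2r\}$ and the discs of the same radius about $\pm i$ are disjoint. In $D_n$ we use the branch of $\mu$ with $\mu(\lambda_n)=\mu_n$. Then $|\mu-\mu_n|\asymp|\lambda-\lambda_n|$, uniformly in $n$.

The Volterra equation for the fundamental matrix, with one integration by parts, gives $|T|+|\lambda T_{12}|\le Ce^{L|\Im\lambda|}$ for bounded $B_\pm$. The Schwarz lemma in $B_\pm$ then gives
\[
|T-T^0|+|\lambda(T_{12}-T^0_{12})|\le C\eps\, e^{L|\Im\lambda|}.
\]
Apply Rouch\'e's theorem on the circles of radius $r/4$ about the centres. The zeros of $\Delta^2-1$ are a pair $E_n^\pm$ near each $\lambda_n$, and simple zeros $E_0,\bar E_0$ near $\pm i$. The zeros of $T_{12}$ are one point $\gamma_n$ near each $\lambda_n$, and by the minimum principle
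\begin{equation}\label{T12}
|T_{12}(\lambda)|\ge c\,|\lambda-\gamma_n|/|n|\quad\text{in }D_n .
\end{equation}
Translation by $L/2$ changes the sign of $\eps$, so $\Delta$ is even in $\eps$ and $E_0=i+O(\eps^2)$. Also $\Delta$ is real for real $\lambda$. We write
\[
z_n=\tfrac12(E_n^++E_n^-),\qquad G_n=\tfrac1{16}(E_n^+-E_n^-)^2 .
\]

\noindent{\bf The Bloch function.}
The spectral curve $\Gamma$ consists of the points $P=(\lambda,\kappa)$, where $\kappa$ is an eigenvalue of $T(\lambda)$. Away from the discs, its two sheets are labelled by the two values of $\mu$, through $\kappa=e^{iL\mu}+O(\eps e^{L|\Im\lambda|})$. Let $\psi(P,x,t)$ solve both linear equations, with
\[
\psi(P,0,0)=(1,\chi)^T,\qquad \chi=(\kappa-T_{11})/T_{12}.
\]
Then $\psi_1(P,0,t)$ is a combination of $1$ and $\chi$ with coefficients entire in $\lambda$.

Suppose that the $n$-th gap is open, that is, $G_n\neq0$. The part of $\Gamma$ over $D_n$ is then a handle with a coordinate $w$ such that
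\[
\lambda=z_n+w+G_n/w .
\]
The sheets are exchanged by $w\mapsto G_n/w$. We choose $w\approx\lambda-z_n$ on the boundary where $\mu\approx\mu_n$. On the handle, $\chi$ has at most a simple pole, at the point over $\gamma_n$ where the eigenvector of $T$ is $(0,1)^T$. Call this divisor point $w=\xi_n$, and put $\eta_n=G_n/\xi_n$. Then $\gamma_n=z_n+\xi_n+\eta_n$.

Suppose instead that the gap is closed. Then $T(z_n)=(-1)^nI$. For $|n|>N$ this holds because $z_n$ is real and $T$ is unitary there. For $|n|\le N$ it will follow from Theorem \ref{T1}. Consequently $\gamma_n=z_n$, and $\chi$ is holomorphic on both sheets over $D_n$.

Finally, as $\lambda\to\infty$ with $|\lambda-\lambda_n|\ge r/2$ for all $n$, and for fixed $t$,
\begin{equation}\label{inf}
\psi_1(P,0,t)=\begin{cases}e^{-2i\lambda^2t}\,(1+o(1)),&\mu\sim-\lambda,\\[2pt]
e^{2i\lambda^2t}\,\bigl(u(0,t)/u(0,0)+o(1)\bigr),&\mu\sim\lambda .\end{cases}
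\end{equation}
We recall the standard argument. A periodic gauge transformation, polynomial in $1/\lambda$, diagonalizes the $x$-equation up to $O(\lambda^{-3})$. In this region the two values of $\kappa$ differ by at least $ce^{L|\Im\lambda|}$. Hence, locally uniformly in $t$, we have $\psi_2/\psi_1=-\bar u/(2\lambda)+O(\lambda^{-2})$ on the first sheet, and $\psi_1/\psi_2=u/(2\lambda)+O(\lambda^{-2})$ on the second. The $t$-equation then gives $\partial_t\log\psi_1=-2i\lambda^2+O(1/\lambda)$ and $\partial_t\log\psi_2=2i\lambda^2+O(1/\lambda)$, respectively. This proves (\ref{inf}).

\section{Spectral data for a single harmonic}

\subsection{A normal form at the double points}

In $D_n$ the eigenvectors of $A$ for the eigenvalues $\pm\mu$ are $e_+=(1,\zeta)^T$ and $e_-=(1,-1/\zeta)^T$, where $\zeta=\lambda+\mu$. Let $\cE=(e_+,e_-)$. For $|n|>N$ we rescale the columns by constants, so that $\cE^{\pm1}$ are bounded uniformly in $n$. Put $\Sigma=\mathrm{diag}(1,-1)$.

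\begin{lemma}\label{L1}
For $\lambda\in D_n$ the $x$-equation at $t=0$ has a fundamental matrix $\Phi(x)e^{i\cN x}$, holomorphic in $\lambda$ and $B_\pm$, such that $\Phi(x+L)=(-1)^n\Phi(x)$ and
\[
\Phi=\cE e^{i\mu_n\Sigma x}+O(\eps),\qquad \cN=\begin{pmatrix}h&\cN_+\\ \cN_-&-h\end{pmatrix},
\]
\[
h=\mu-\mu_n+O(\eps^2),\qquad |\cN_\pm|\le(C\eps)^{|n|},
\]
uniformly in $n$. For $|n|\le N$ we also have $\cN_\pm=\cN_\pm|_{B_\mp=0}+O(\eps^{|n|+2})$.
\end{lemma}

\begin{proof}
Let $B_\pm$ lie in a small polydisc independent of $n$. In the basis $\cE$, the matrix $(-1)^nT$ is close to $e^{iL(\mu-\mu_n)\Sigma}$, hence to $I$. Its principal logarithm gives a Floquet representation $\Phi e^{i\cN x}$, with $\cN$ traceless and close to $(\mu-\mu_n)\Sigma$, and with $\Phi$ close to $\cE e^{i\mu_n\Sigma x}$. The remaining freedom is $(\Phi,\cN)\mapsto(\Phi g,g^{-1}\cN g)$ with $g$ constant. We fix it by
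\[
\frac1L\int_0^Le^{-i\mu_n\Sigma x}\cE^{-1}\Phi(x)\,dx=I .
\]
The resulting pair is unique, holomorphic and uniformly bounded. By uniqueness, the translation $B_\pm\mapsto e^{\pm ikx_0}B_\pm$ acts by
\begin{equation}\label{cov}
\Phi(x)\mapsto\Phi(x+x_0)e^{-i\mu_n\Sigma x_0},\qquad h\mapsto h,\qquad \cN_\pm\mapsto e^{\pm i|n|kx_0}\cN_\pm .
\end{equation}
So in each Taylor monomial, the degree in $B_+$ minus the degree in $B_-$ is $0$ for $h$, and $\pm|n|$ for $\cN_\pm$. The Schwarz lemma gives the estimates.
\end{proof}

\subsection{The product formula}

\begin{lemma}\label{L2}
At $\lambda=\lambda_{\pm s}$, $1\le s\le N$, where $\zeta=e^{\pm i\phi_s}$, we have
\[
\cN_+|_{B_-=0}=\Pi_s\,\frac{\bar b-\zeta^{-2}a}{2\mu_s},\qquad
\cN_-|_{B_+=0}=-\overline\Pi_s\,\frac{\bar a-\zeta^{2}b}{2\mu_s}.
\]
\end{lemma}

\begin{proof}
Let $B_-=0$. By (\ref{cov}), $h=\cN_-=0$, and the columns of $\Phi$ are $e^{\pm i\mu_sx}$ times power series in $e^{ikx}$ with constant terms $e_\pm$. The matrix $\tilde\Phi=\exp(-\rho e^{ikx}/k)\,\Phi$ has the same form, and it satisfies
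\[
-i\tilde\Phi_x+\tilde\Phi\cN=(A+Be^{ikx})\tilde\Phi,\qquad B=B_+-\rho I .
\]
The purpose of this gauge is that $\det B=0$. Therefore $BRB=\tr(BR)\,B$ for every matrix $R$.

Write the second column of $\tilde\Phi$ as $\sum_{j\ge0}v_je^{i\nu_jx}$, with $\nu_j=jk-\mu_s$ and $v_0=e_-$. Then
\[
(\nu_j-A)v_j=Bv_{j-1}\quad(1\le j<s),\qquad (\mu_s-A)v_s+\cN_+e_+=Bv_{s-1}.
\]
Since $A^2=\mu_s^2I$ and $\nu_j^2-\mu_s^2=-k^2j(s-j)$, we have, for $1\le j<s$,
\[
\tr\bigl(B(\nu_j-A)^{-1}\bigr)=\frac{\tr\bigl(B(\nu_j+A)\bigr)}{\nu_j^2-\mu_s^2}
=\frac{a+\bar b+(s-2j)k\rho}{-k^2j(s-j)} .
\]
It follows that $Bv_{s-1}=\Pi_sBe_-$. Hence $\cN_+$ is $\Pi_s$ times the $e_+$-coordinate of $B_+e_-=(-a/\zeta,\bar b)^T$, and this coordinate is $(\bar b-\zeta^{-2}a)/(2\mu_s)$.

For $B_+=0$ we use the first column and the gauge $\exp(\bar\rho e^{-ikx}/k)$. The traces multiply to $\overline\Pi_s$, and the $e_-$-coordinate of $B_-e_+=(b\zeta,\bar a)^T$ is $(\zeta^2b-\bar a)/(2\mu_s)$.
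\end{proof}

\subsection{The branch points and the divisor}

\begin{lemma}\label{L3}
Uniformly in $n$, we have $z_n=\lambda_n+O(\eps^2)$ and $|G_n|\le(C\eps)^{2|n|}$. For open gaps, $|\xi_n|+|\eta_n|\le(C\eps)^{|n|}$. For $1\le s\le N$,
\begin{equation}\label{G}
16\lambda_s^2G_s=\alpha_s^0\beta_s^0+O(\eps^{2s+2}),
\end{equation}
and, if the $s$-th gap is open,
\begin{equation}\label{div0}
4\lambda_s(\xi_s,\eta_s,\xi_{-s},\eta_{-s})=
\bigl(e^{i\phi_s}\alpha_s^0,\ e^{-i\phi_s}\beta_s^0,\ e^{-i\phi_s}\overline{\beta_s^0},\ e^{i\phi_s}\overline{\alpha_s^0}\bigr)+O(\eps^{s+1}).
\end{equation}
\end{lemma}

\begin{proof}
In $D_n$ we have $\kappa=(-1)^ne^{iL\hat p}$, where $\hat p$ is an eigenvalue of $\cN$. Thus
\begin{equation}\label{p2}
\hat p^{\,2}=h^2+\cN_+\cN_-=\tilde h^2\bigl((\lambda-z_n)^2-4G_n\bigr),
\end{equation}
with $\tilde h$ holomorphic and nonzero. The function $h$ has one simple zero $z'=\lambda_n+O(\eps^2)$. Put $\varepsilon_n=(C\eps)^{|n|}$. Compare the contour integrals for the first two power sums of the zeros of $\hat p^{\,2}$ and of $h^2$. This gives $z_n-z'=O(\varepsilon_n^2)$ and $G_n=O(\varepsilon_n^2)$. With the appropriate sign, $\tilde h=h/(\lambda-z')+O(\varepsilon_n^2)$.

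Hence $\cN(z_n)=O(\varepsilon_n)$, so $T_{12}(z_n)=O(\varepsilon_n)$. By (\ref{T12}), $\xi_n+\eta_n=O(|n|\varepsilon_n)$. Since $\xi_n\eta_n=G_n$, the bound on $\xi_n,\eta_n$ follows after enlarging $C$.

Now let $|n|=s\le N$. Then $\tilde h(z')=\lambda_n/\mu_s+O(\eps^2)$. Evaluating (\ref{p2}) at $z'$ and using Lemmas \ref{L1} and \ref{L2} gives (\ref{G}).

At the divisor point, $\hat p=\tilde h(\xi_n-\eta_n)$ and $h=\tilde h(\xi_n+\eta_n)+O(\eps^{2s})$. The eigenvector $v$ of $\cN$ at this point satisfies $(\Phi(0)v)_1=0$, so $v_2/v_1=-1+O(\eps)$. The two rows of $\cN v=\hat pv$ read
\[
h-\hat p=\cN_+(1+O(\eps)),\qquad h+\hat p=-\cN_-(1+O(\eps)).
\]
So, up to $O(\eps^{s+1})$, we have $\xi_n=-\mu_s\cN_-(\lambda_n)/(2\lambda_n)$ and $\eta_n=\mu_s\cN_+(\lambda_n)/(2\lambda_n)$. Lemma \ref{L2} turns this into (\ref{div0}).
\end{proof}

This proves Theorem \ref{T1} for every $s$ with $\alpha_s^0\beta_s^0\ne0$.

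\section{Spectral data for the resonant perturbations}

Let the datum be $M$-resonant, and put $\mu_0=0$, $\lambda_0=i$. After a translation,
\[
u(x,0)=1+2|a|e^{i\theta}\cos kx,\qquad \theta=\pm\phi_M .
\]
A constant diagonal conjugation of the $x$-equation replaces $u$ by $e^{-i\theta}u=W-i\sin\theta$, where $W=\mu_M+2|a|\cos kx$. Now pass to the basis $(1,\pm1)^T$. The diagonal entries of $-iU$ become $\pm W$. The off-diagonal entries become constants, with product
\[
\Lambda=\lambda^2+\sin^2\theta=\lambda^2-\lambda_M^2 .
\]
For $\Lambda\ne0$, one more constant diagonal conjugation gives
\begin{equation}\label{two}
-if'=Wf+\sqrt\Lambda\,g,\qquad -ig'=\sqrt\Lambda\,f-Wg .
\end{equation}
We put $\varkappa=2|a|/k$.

\subsection{The closed gaps}

Let $s\in\{M+2,M+4,\dots\}$ with $s\le N$. Substitute
\[
(f,g)=e^{i\varkappa\sin kx}\sum_{\nu\in\mu_M+k\mathbb Z}(f_\nu,g_\nu)e^{i\nu x}
\]
into (\ref{two}). We obtain
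\[
(\nu-\mu_M)f_\nu=\sqrt\Lambda\,g_\nu,\qquad
(\nu+\mu_M)g_\nu+2|a|(g_{\nu-k}+g_{\nu+k})=\sqrt\Lambda\,f_\nu .
\]
Take $g_\nu=0$ for $\nu\le\mu_M$, and define all the $f_\nu$ by the second equation. The first equation then holds automatically for $\nu\le\mu_M$. For $\nu>\mu_M$ it becomes
\[
(\nu^2-\mu_M^2)g_\nu+2|a|(\nu-\mu_M)(g_{\nu-k}+g_{\nu+k})=\Lambda g_\nu .
\]
This is a relatively bounded $O(\eps)$ perturbation of a diagonal operator with simple, isolated eigenvalues. It therefore has an eigenvalue $\Lambda=\mu_s^2-\mu_M^2+O(\eps)\neq0$, whose eigenvector is concentrated at $\nu=\mu_s$ up to $O(\eps)$ in the graph norm.

We have found a solution of (\ref{two}) with Floquet multiplier $(-1)^s$, concentrated at the frequency $\mu_s$. Since $W$ is even, $(g(-x),-f(-x))$ is also a solution. It has the same multiplier and is concentrated at $-\mu_s$, so the two solutions are independent. Hence $T=(-1)^sI$ at two points $\lambda=\pm\lambda_s+O(\eps)$. There $\Delta^2-1=-\det(T-\Delta I)$ has a double zero. This proves Theorem \ref{T1}(b).

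\subsection{The gap $s=M$}

Let $M\ge1$ and $\Theta=\mu_Mx+\varkappa\sin kx$. Remove the diagonal part of (\ref{two}) by the gauge $e^{i\Theta\Sigma}$, and iterate in $\sqrt\Lambda$. This gives
\begin{align*}
(-1)^M\Delta&=1-\frac\Lambda2\Bigl|\int_0^Le^{2i\Theta}dx\Bigr|^2+\Lambda^2\mathcal F(\Lambda,\varkappa)\\
&=1-\frac{L^2\Lambda}{2}J_M(2\varkappa)^2+\Lambda^2\mathcal F(\Lambda,\varkappa).
\end{align*}
Here $J_M$ is the Bessel function, and $\mathcal F$ is entire and even in $\varkappa$. At $\varkappa=0$ we have $\Delta=\cos\bigl(L\sqrt{\mu_M^2+\Lambda}\bigr)$, so $\mathcal F(0,0)=-L^2/(8\mu_M^2)$. The two branch points near $\lambda_M$ therefore correspond to
\[
\Lambda=0\qquad\text{and}\qquad\Lambda=-4\mu_M^2J_M(2\varkappa)^2\,(1+O(\eps^2)).
\]
Consequently
\[
\lambda_M^2(E_M^+-E_M^-)^2=4\mu_M^4\bigl(\varkappa^M/M!\bigr)^4(1+O(\eps^2)).
\]
On the other hand, $a+\bar b=\pm Mk\rho$ and $|\rho|=|a|$, so (\ref{Pi}) gives $|\Pi_M|=\varkappa^{M-1}/(M-1)!$. The nonzero bracket in (\ref{ab0}) has modulus $\sigma_M|a|$. Thus the nonzero one of $\alpha_M^0,\beta_M^0$ has modulus $\sigma_M\mu_M\varkappa^M/M!$. By (\ref{repl}), $\alpha_M\beta_M=4\mu_M^4(\varkappa^M/M!)^4$. This completes the proof of Theorem \ref{T1}. \qed

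\medskip
In all cases we now have, for $s\in S$,
\begin{equation}\label{data}
\begin{gathered}
\xi_s=\frac{e^{i\phi_s}\alpha_s}{4\lambda_s}(1+O(\eps)),\qquad
\eta_{-s}=\frac{e^{i\phi_s}\overline{\alpha_s}}{4\lambda_s}(1+O(\eps)),\\
G_s=\overline{G_{-s}}=\frac{\alpha_s\beta_s}{16\lambda_s^2}(1+O(\eps^2)).
\end{gathered}
\end{equation}
If $\alpha_s^0\ne0$, the first line is (\ref{div0}). If $\alpha_s^0=0$, it follows from (\ref{div0}) and the relations $\xi_s=G_s/\eta_s$, $\eta_{-s}=G_{-s}/\xi_{-s}$. These estimates are uniform under translations of the datum.

\section{Abelian integrals on the spectral curve}

From now on we adapt $\zeta$ and $\mu$ to the exact branch point $E_0=i+O(\eps^2)$:
\[
\lambda=\Re E_0+\Im E_0\,\frac{\zeta-\zeta^{-1}}2,\qquad \mu=\frac{\zeta+\zeta^{-1}}2 .
\]
A function is called \emph{odd} if it changes sign under the exchange of sheets $\zeta\mapsto-1/\zeta$.

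For an open gap, let $w_n(\lambda)\approx\lambda-z_n$ be the larger root of $\lambda=z_n+w+G_n/w$. The oval $|w_n|=r$ has two lifts $C_n^\pm$ to the $\zeta$-plane, and $C_n^+$ is the one with $\Re\mu>0$. Let $\cR$ be $\mathbb C\setminus\{0\}$ with the interiors of all the $C_n^\pm$ removed. Then $\cR$ is $\Gamma$ without its handles, and $\psi_1$ is holomorphic on $\cR$.

For a function $f$ on $\cR$, write $f^\pm(w)$ for its values near $C_n^\pm$ in the coordinate $w=w_n$, and $f_l^\pm$ for their Laurent coefficients. We say that $f$ has \emph{multiplier} $K_n$ at the $n$-th handle if $f^\pm$ continue meromorphically to $|G_n|/r<|w|<r$ and
\[
f^+(w)=K_n\,f^-(G_n/w).
\]
Meromorphic functions on $\Gamma$ have multiplier $1$. We write $f\equiv g$ if $f-g$ extends holomorphically in $\lambda$ to the inside of the oval.

\begin{lemma}\label{L4}
For each open gap let $\varphi_n\equiv\pi_n$ be functions holomorphic on $r/2\le|w_n|\le r$. Assume that, in the supremum norms,
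\[
\mathfrak n=\sum_n\bigl(\|\pi_n\|+|G_n|\,\|\varphi_n\|\bigr)<\infty .
\]
Then there is an odd holomorphic function $H$ on $\cR$, with $|H|\le C\mathfrak n$ and with a limit at $\infty$, such that each $f=\varphi_n+H^+$ continues holomorphically to the handle and satisfies
\[
f(w)+f(G_n/w)=2f_0 .
\]
The construction is linear in $(\varphi_n)$, ignores additive constants, and commutes with complex conjugation.
\end{lemma}

\begin{proof}
Let $\mathcal B_nf=\sum_{l\ge1}G_n^lf_lw^{-l}$. On $|w|=r/2$ it is bounded by $C|G_n|\sup_{|w|=r}|f|$. The function $w^l+G_n^lw^{-l}$ is a polynomial in $\lambda$, so
\[
f\equiv\sum_{l\ge1}f_{-l}w^{-l}-\mathcal B_nf .
\]
A series in negative powers of $w$ is $\equiv0$ only if it vanishes. So the required condition, $f_{-l}=-G_n^lf_l$ for $l\ge1$, is equivalent to $f\equiv-2\mathcal B_nf$.

Using the branch of $\mu$ on $C_n^+$ under the integral, put
\[
\mathcal S_n[\pi](\zeta)=\frac{\mu(\zeta)}{2\pi i}\oint_{|w_n|=r/2}\frac{\pi(\lambda')\,d\lambda'}{\mu(\lambda')\,(\lambda-\lambda')} .
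\]
This function is odd and has a limit at $\infty$. It is bounded on $\cR$ by $C\|\pi\|$, uniformly in $n$. It is $\equiv\pi$ on $C_n^+$ and $\equiv0$ on the other $C_{n'}^+$, and it vanishes if $\pi\equiv0$. Hence it suffices to solve
\[
H=-\sum_n\mathcal S_n\bigl[\varphi_n+2\mathcal B_n(\varphi_n+H^+)\bigr].
\]
The right-hand side is a contraction, because $\sum|G_n|=O(\eps^2)$ by Lemma \ref{L3}. The last assertions follow from the uniqueness of the fixed point.
\end{proof}

\subsection{The quasi-energy}

Apply Lemma \ref{L4} with $\varphi_n$ the restrictions of the odd function $q^0=2(\lambda+\Re E_0)(\Im E_0)\,\mu$. Here $\pi_n=0$ and $\|\varphi_n\|=O(n^2)$, so $\mathfrak n=O(\eps^2)$. The function $q=q^0+H$ satisfies
\[
q=\pm(2\lambda^2+q_\infty)+o(1)\quad\text{as }\zeta\to\infty,\,0,\qquad q_\infty=1+O(\eps^2).
\]
Let $q_n$ be the zeroth Laurent coefficient of $q$ on $C_n^+$. Then $e^{-itq}$ has multiplier $e^{-2itq_n}$. For $s\in S$,
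\[
\tilde\sigma_s:=-2iq_s=-4i\lambda_s\mu_s+O(\eps^2)=\sigma_s+O(\eps^2).
\]

\subsection{The recurrence factors}

For $l\in S$ let
\[
\omega_l(\zeta)=\frac{e^{-i\phi_l}\zeta^2-e^{i\phi_l}}{e^{i\phi_l}\zeta^2-e^{-i\phi_l}} .
\]
Then $\omega_l(-1/\zeta)=1/\omega_l(\zeta)$ and $\omega_l(e^{i\vartheta})=\sin(\vartheta-\phi_l)/\sin(\vartheta+\phi_l)$. This function has a simple zero inside $C_l^+$ and a simple pole inside $C_{-l}^+$, each at distance $O(\eps^2)$ from the centre of the gap.

Apply Lemma \ref{L4} with
\[
\varphi_l=\log(\omega_l/w),\qquad \varphi_{-l}=\log(\omega_lw),\qquad \varphi_n=\log\omega_l\quad(n\ne\pm l).
\]
Again $\mathfrak n=O(\eps^2)$. The function $\Omega_l=\omega_le^H$ and its inverse are bounded on $\cR$, and both continue holomorphically to the handles. The multiplier of $\Omega_l$ is $e^{2f_0}$ at a handle $n\ne\pm l$, and $G_le^{2f_0}$ at the handle $l$. So its multiplier $\tilde Q_{sl}$ at the handle $s\in S$ is, up to a factor $1+O(\eps^2)$,
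\[
\omega_l(e^{i\phi_s})^2=Q_{sl}\quad(l\ne s),\qquad
G_s\Bigl(\frac{d\omega_s}{d\lambda}\Bigr)^2_{\lambda=\lambda_s}=\frac{-G_s}{\cos^2\phi_s\,\sin^22\phi_s}\quad(l=s).
\]
By (\ref{data}), $\tilde Q_{sl}=Q_{sl}(1+O(\eps^2))$ in both cases.

The last statement of Lemma \ref{L4} gives
\[
\overline{q(\bar\zeta)}=q(\zeta),\qquad \overline{\Omega_l(\bar\zeta)}=1/\Omega_l(\zeta).
\]
Hence $q_\infty$ is real, and $\Omega_l(\infty)=1/\Omega_l(0)=e^{-2i\tilde\phi_l}$ with real $\tilde\phi_l=\phi_l+O(\eps^2)$. Conjugation exchanges $C_s^+$ with $C_{-s}^+$ for $s\in S$, and preserves $C_n^+$ for $|n|>N$. So for real $t$ and $m\in\mathbb Z^S$, the multipliers $K_n$ of $e^{-itq}\prod_l\Omega_l^{m_l}$ satisfy, exactly,
\begin{equation}\label{K}
K_s=e^{\tilde\sigma_st}\prod_l\tilde Q_{sl}^{\,m_l},\qquad K_{-s}=1/\overline{K_s},\qquad |K_n|=1\quad(|n|>N).
\end{equation}

\section{Reconstruction of the solution by elementary functions}

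\subsection{The finite linear system}

\begin{lemma}\label{L5}
Let $R(\zeta)=1+\sum_\nu c_\nu\zeta/(\zeta-p_\nu)$, with $\nu\in S\cup(-S)$. For any $y\in\mathbb C^S$ and any vector $(f_\nu)$, the system
\begin{equation}\label{sys}
c_\nu+Z_\nu R(-1/p_\nu)=(1+|Z_\nu|)f_\nu
\end{equation}
has a unique solution. Uniformly in $y$,
\[
|c|\le C(1+|f|),\qquad R(\infty)=\cA(y)+O(|f|).
\]
\end{lemma}

\begin{proof}
We have $R(-1/p_\nu)=1+\sum_{\nu'}c_{\nu'}/(1+p_\nu p_{\nu'})$. After division of the $\nu$-th row by $1+|Z_\nu|$, the matrices of the system form a bounded family. Its closure is obtained by allowing $y_s=\infty$. It suffices to show that every matrix in the closure is injective.

Consider a null vector. If $y_s=0$, then $c_{\pm s}=0$, and we drop these indices. For the other indices put $c_s=e^{i\phi_s/2}v_s$ and $c_{-s}=e^{i\phi_s/2}v'_s$. The equations become
\[
\mathsf Nv+i\mathsf Sv'=0,\qquad \mathsf N^*v'+i\mathsf Sv=0,
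\]
where
\[
\mathsf N_{sl}=\frac{2i\delta_{sl}}{\sigma_sy_s}+\frac1{2\cos\frac{\phi_s+\phi_l}2},\qquad
\mathsf S_{sl}=\frac1{2\sin\frac{\phi_s+\phi_l}2}.
\]
Computing $v'^*\mathsf Nv$ from each equation gives $v^*\mathsf Sv+v'^*\mathsf Sv'=0$. The matrix $\mathsf S$ is congruent to the Cauchy matrix with entries $1/(\tan\frac{\phi_s}2+\tan\frac{\phi_l}2)$, which is positive definite. Hence $v=v'=0$.

For $f=0$, the determinant formula for a rank one perturbation gives $R(\infty)=1+\sum c_\nu=\cA(y)$. Here we use $1/(1+pp')-1=-pp'/(1+pp')$. The estimates follow from the uniform bound on the inverse matrix.
\end{proof}

In particular $\cA$ is bounded. Inserting the solution for one $y$ into the system for another gives two further facts. Multiplying the $y_s$ by factors $1+O(\delta)$ changes $\cA$ by $O(\delta)$. So does replacing by $0$ any $y_s$ with $|y_s|\le\delta$.

\subsection{Proof of Theorem \ref{T2}}

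{\bf Part (a).}
The numbers $\log|y_s|$ are affine functions of $m$, with matrix $(\log|Q_{sl}|)$. The diagonal entries tend to $-\infty$ as $\eps\to0$, and the others are bounded. Solve $\log|y_s|=0$, $s\in S$, for real $m$, and round to the nearest integers. This gives $|y_s|^{\pm1}\le C|Q_{ss}|^{-1/2}$. Since $|Q_{ss}|^{1/2}\le C\eps$, this $m$ is $K\eps$-admissible. The same argument applies with $\tilde\sigma_s,\tilde Q_{sl}$ in place of $\sigma_s,Q_{sl}$.

\medskip\noindent{\bf Part (c).}
The corrected constants are $2q_\infty$, $\tilde\phi_s$, $\tilde\sigma_s$ and $\tilde Q_{sl}$. They depend only on the branch points. Translating the datum by $x$ preserves the branch points and multiplies $\alpha_s$ by $e^{-iskx}$. It is therefore enough to prove the estimate at $x=0$, where the corrected parameters are $y_s=2\alpha_sK_s/\sigma_s^2$.

Fix $t$ and a $\delta$-admissible $m$, and put
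\[
F(\zeta)=\text{const}\cdot\psi_1(P,0,t)\,e^{-itq}\prod_l\Omega_l^{m_l}.
\]
By (\ref{inf}), and by the maximum principle over the closed gaps, $F$ is bounded on $\cR$ and has limits at $0$ and $\infty$. We choose the constant so that $F(0)=1$. Then (\ref{inf}) gives
\begin{equation}\label{rec}
u(0,t)=u(0,0)\,e^{2iq_\infty t+4i\sum_l m_l\tilde\phi_l}\,F(\infty).
\end{equation}
Let $\|F\|=\sup_\cR|F|$. It is finite, but we do not yet know a bound that is uniform in $t$.

\smallskip\emph{Step 1: the gluing relations.}
At an open gap, $F$ has multiplier $K_n$ and at most a simple pole, at the divisor point. So the functions
\[
\tilde F^+=(1-\xi_n/w)F^+,\qquad \tilde F^-=(1-\eta_n/w)F^-
\]
are holomorphic in the annulus. Put $X_n=\xi_nK_n$ and $Y_n=\eta_n/K_n=G_n/X_n$. Then $\tilde F^+(w)=-(X_n/w)\,\tilde F^-(G_n/w)$. In terms of Laurent coefficients,
\begin{equation}\label{glue}
\tilde F^+_{-l}=-X_nG_n^{\,l-1}\tilde F^-_{l-1},\qquad
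\tilde F^-_{-l}=-Y_nG_n^{\,l-1}\tilde F^+_{l-1}\qquad(l\ge1).
\end{equation}
Moreover $|\tilde F^\pm_l|\le2r^{-l}\|F\|$ for all $l\in\mathbb Z$.

\smallskip\emph{Step 2: the singular parts.}
We work on $|w|=r/2$. As in Lemma \ref{L4}, the part of $\tilde F^\pm$ with nonnegative powers of $w$ is $\equiv O(|G_n|\,\|F\|)$.

If $|n|>N$, then $|X_n|=|\xi_n|$ and $|Y_n|=|\eta_n|$ by (\ref{K}). So (\ref{glue}) and Lemma \ref{L3} give
\[
F^\pm\equiv O\bigl((C\eps)^{|n|}\|F\|\bigr).
\]
If $s\in S$, then (\ref{data}) and (\ref{K}) give
\begin{equation}\label{XZ}
\frac{X_s}{\mu(p_s)}=Z_s(1+O(\eps)),\qquad \frac{Y_{-s}}{\mu(p_{-s})}=Z_{-s}(1+O(\eps)).
\end{equation}
Since $|G_s|\asymp|Q_{ss}|$, admissibility implies that $X_sG_s$, $Y_s$, $Y_{-s}G_{-s}$ and $X_{-s}$ are all $O(\delta)$. By (\ref{glue}), every coefficient with negative index is then $O(\delta\|F\|)$, with geometric decay in $l$, except for two. The exceptions are $\tilde F^+_{-1}$ at the handle $s$, and $\tilde F^-_{-1}$ at the handle $-s$. Their ovals surround $p_s$ and $p_{-s}$, respectively. Write these two coefficients as $\mu(p_\nu)c_\nu$, $\nu=\pm s$, so that $|c_\nu|\le C\|F\|$. Then
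\[
F\equiv\frac{\mu(p_\nu)\,c_\nu}{\lambda-\lambda(p_\nu)}+O(\delta\|F\|)\quad\text{around }p_\nu,
\]
and $F\equiv O(\delta\|F\|)$ on the other two ovals.

\smallskip\emph{Step 3: the Cauchy formula.}
For $\zeta\in\cR$,
\[
F(\zeta)=1+\sum_{n,\pm}\frac1{2\pi i}\oint F(\zeta')\,\frac{\zeta}{\zeta-\zeta'}\,\frac{d\zeta'}{\zeta'},
\]
where the integrals run counterclockwise over the lifts of $|w_n|=r/2$. Indeed, large circles avoiding the ovals contribute nothing in the limit, and small ones contribute $F(0)=1$.

On the $n$-th contours, $|\zeta/(\zeta-\zeta')|\le C|n|$ and $|d\zeta'/\zeta'|\le C|d\lambda'|$. Terms that are $\equiv0$ do not contribute. Since $\zeta\,d\lambda/d\zeta=\mu\Im E_0$, Step 2 gives
\begin{equation}\label{FR}
F(\zeta)=R(\zeta)+O(\delta\|F\|)\quad\text{on }\cR,\qquad R=1+\sum_\nu\frac{c_\nu\zeta}{\zeta-p_\nu}.
\end{equation}

\smallskip\emph{Step 4: the linear system.}
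The function $R$ is holomorphic inside the oval surrounding $-1/p_\nu$. By (\ref{FR}), the coefficient $\tilde F_0$ on this oval equals $R(-1/p_\nu)+O(\delta\|F\|)$. Insert this and (\ref{XZ}) into the case $l=1$ of (\ref{glue}). We obtain the system (\ref{sys}) with $|f|\le C\delta\|F\|$.

Lemma \ref{L5} and (\ref{FR}) now give $\|F\|\le C+C\delta\|F\|$. For $\delta\le\delta_0$ this yields $\|F\|\le 2C$, uniformly in $t$ and $m$. Therefore $F(\infty)=\cA(y)+O(\delta)$. Together with (\ref{rec}) and $u(0,0)=1+O(\eps)$, this proves (c).

\medskip\noindent{\bf Part (b).}
By (a) and (c), $u$ is bounded uniformly in $t$, and so is $\cA$. We may therefore assume that $\eps^2|t|\le1$.

For admissible $m$ we have $\bigl|\log|y_s|\bigr|\le\bigl|\log|Q_{ss}|\bigr|$. Also $\bigl|\log|\alpha_s|\bigr|\le C\bigl|\log|Q_{ss}|\bigr|$. Taking the index $s$ with the largest $|m_s|$ in (\ref{y}), we find $|m|\le C(1+|t|)$. Hence correcting the constants multiplies each $y_s$, and the prefactor in (\ref{main}), by $\exp O\bigl(\eps^2(1+|t|)\bigr)$. In particular $m$ is $C\delta$-admissible for the corrected constants. After decreasing $\delta_0$, (b) follows from (c) and the remark after Lemma \ref{L5}. \qed

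\subsection{Proof of Corollary \ref{C1}}

Here $|\alpha_l|\asymp|\beta_l|\asymp\eps^l$ for all $l\in S$. An equality $(2j'-1)l/\sigma_l=(2j-1)s/\sigma_s$ means that
\[
(2j'-1)^2(4-s^2k^2)=(2j-1)^2(4-l^2k^2).
\]
For irrational $k^2$ this forces $j'=j$ and $l=s$.

For bounded $\tau$ we have $t=(2j-1)s|\log\eps|/\sigma_s+O(1)$. So for $l\ne s$,
\[
|y_l|\asymp\eps^{\gamma_l},\qquad \gamma_l=(2m_l+1)l-(2j-1)s\,\sigma_l/\sigma_s ,
\]
and $0<\gamma_l<2l$ by the definition of $m_l$. Choose $\gamma>0$ smaller than $1$ and than all the numbers $\gamma_l$ and $2l-\gamma_l$. Then $m$ is $\eps^\gamma$-admissible, and $|y_l|\le\eps^\gamma$ for $l\neq s$. Moreover
\[
y_s=\exp\bigl(\tau-isk(x-x_{s,j})-i\pi/2\bigr).
\]
The result follows from Theorem \ref{T2}(b), the remark after Lemma \ref{L5}, and (\ref{A1}). \qed

\begin{thebibliography}{99}\small
\bibitem{AHS} M. J. Ablowitz, B. M. Herbst, C. M. Schober, Computational chaos in the nonlinear Schr\"odinger equation without homoclinic crossings, Physica A 228 (1996) 212.
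\bibitem{AK} N. N. Akhmediev, V. I. Korneev, Modulation instability and periodic solutions of the nonlinear Schr\"odinger equation, Theor. Math. Phys. 69 (1986) 1089.
\bibitem{BBEIM} E. D. Belokolos, A. I. Bobenko, V. Z. Enol'skii, A. R. Its, V. B. Matveev, \emph{Algebro-Geometric Approach to Nonlinear Integrable Equations}, Springer, 1994.
\bibitem{CAB} S. A. Chin, O. A. Ashour, M. R. Beli\'c, Anatomy of the Akhmediev breather: cascading instability, first formation time and Fermi--Pasta--Ulam recurrence, arXiv:1510.08586.
\bibitem{CS} F. Coppini, P. M. Santini, $x$-periodic quasi one dimensional anomalous (rogue) waves in multidimensional nonlinear Schr\"odinger equations: fission, fusion, and recurrence, arXiv:2605.26961.
\bibitem{DM1} P. Djakov, B. Mityagin, Asymptotics of instability zones of the Hill operator with a two term potential, arXiv:math-ph/0509034.
\bibitem{DM2} P. Djakov, B. Mityagin, 1D Dirac operators with special periodic potentials, arXiv:1007.3234.
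\bibitem{Erk} M. Erkintalo, K. Hammani, B. Kibler, C. Finot, N. Akhmediev, J. M. Dudley, G. Genty, Higher-order modulation instability in nonlinear fiber optics, Phys. Rev. Lett. 107 (2011) 253901.
\bibitem{GS1} P. G. Grinevich, P. M. Santini, The finite gap method and the analytic description of the exact rogue wave recurrence in the periodic NLS Cauchy problem. 1, arXiv:1707.05659.
\bibitem{GS2} P. G. Grinevich, P. M. Santini, The exact rogue wave recurrence in the NLS periodic setting via matched asymptotic expansions, for 1 and 2 unstable modes, arXiv:1708.04535.
\bibitem{GS3} P. G. Grinevich, P. M. Santini, The finite gap method and the periodic NLS Cauchy problem of the anomalous waves, for a finite number of unstable modes, arXiv:1810.09247.
\bibitem{GS4} P. G. Grinevich, P. M. Santini, Phase resonances of the NLS rogue wave recurrence in the quasisymmetric case, Theor. Math. Phys. 196 (2018) 1294.
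\bibitem{IK} A. R. Its, V. P. Kotlyarov, Explicit formulas for solutions of a nonlinear Schr\"odinger equation, Dokl. Akad. Nauk Ukrain. SSR Ser. A (1976) 965.
\bibitem{IRS} A. R. Its, A. V. Rybin, M. A. Sall', Exact integration of nonlinear Schr\"odinger equation, Theor. Math. Phys. 74 (1988) 20.
\bibitem{KC} S. Kohler, J. Casado-Pascual, Hidden time-nonlocal Floquet symmetries, arXiv:2601.05783.
\bibitem{MW} W. Magnus, S. Winkler, \emph{Hill's Equation}, Interscience, 1966.
\bibitem{TC} E. R. Tracy, H. H. Chen, Nonlinear self-modulation: an exactly solvable model, Phys. Rev. A 37 (1988) 815.
\bibitem{WA} S. Wabnitz, N. Akhmediev, Efficient modulation frequency doubling by induced modulation instability, Opt. Commun. 283 (2010) 1152.
\bibitem{ZS} V. E. Zakharov, A. B. Shabat, Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media, Sov. Phys. JETP 34 (1972) 62.
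\end{thebibliography}

\end{document}
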